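\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{theo}{\bf Theorem}[subsection]
\newtheorem{propo}[theo]{\bf Proposition}
\newtheorem{lemma}[theo]{\bf Lemma}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bC{\mathbb{C}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fh{\mathfrak{h}}
\def\fq{\mathfrak{q}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\numberwithin{equation}{section}

\title{Taut submanifolds of compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

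\begin{abstract}
Let $M=G/K$ be an irreducible simply connected compact symmetric space. A submanifold $L\subset M$ is taut if the energy is a perfect Morse function on the space of paths from $L$ to a generic point. By the work of Bott, Samelson, and Hermann, the orbits of symmetric subgroups of $G$ are taut. We prove a converse. If $L$ is taut and one of its normal geodesics is not closed, then $L$ is a union of orbits of a symmetric subgroup, parametrized by a compact taut submanifold of a Euclidean space. The assumption on geodesics cannot be omitted, but it is automatic when the dimension of $L$ is below roughly half that of $M$. The proof studies the limit of the normal exponential map along long geodesics and uses no classification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected simply connected Lie group and $K$ the fixed point set of an involutive automorphism. We assume that the symmetric space $M=G/K$ is irreducible and denote by $n$ its dimension, by $r$ its rank, and by $\fg=\fk\oplus\fp$ the Cartan decomposition. Let $L\subset M$ be a compact connected smooth submanifold of positive codimension. For $p\in M$ consider the space
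$$\mathcal P(L,p)=\{\gamma:[0,1]\to M \text{ of Sobolev class } H^1 \ :\ \gamma(0)\in L,\ \gamma(1)=p\}.$$
Following Grove and Halperin \cite{Gr-Ha} and Terng and Thorbergsson \cite{Te-Th2}, one calls $L$ {\it taut} if the energy is a $\bZ_2$-perfect Morse function on $\mathcal P(L,p)$ whenever $p$ is not a focal point of $L$.

Bott and Samelson \cite{Bo-Sa} proved that the $K$-orbits are taut. For the orbit $o=eK$ this gives the $\bZ_2$ Betti numbers of the loop space $\Omega(G/K)$. That space is homotopy equivalent to a real locus of the based loop group $\Omega(G)$. For spaces of maximal rank, Jeffrey and Mare \cite{Je-Ma} determined the moment image and the cohomology ring of this real locus in terms of those of $\Omega(G)$. All these results depend on a large group of symmetries. The aim of this paper is to show that, conversely, perfection of the energy produces such a group.

Let $\tau$ be a second involutive automorphism of $G$, with fixed point set $H$ and eigenspace decomposition $\fg=\fh\oplus\fq$. One calls $H$ a {\it symmetric subgroup} and its action on $M$ a {\it Hermann action}. Its orbits are taut \cite{Bo-Sa}, \cite{He}. If $\fb$ is a maximal abelian subspace of $\fp\cap\fq$, then the image of $\Exp:\fb\to M$, $\Exp b=\exp(b)o$, is a flat torus which meets all $H$-orbits orthogonally.

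\begin{theorem}\label{main}
Let $L\subset M$ be taut, and assume that some geodesic normal to $L$ is not closed. Then the identity component $H$ of $\{g\in G: gL=L\}$ is a symmetric subgroup. If $\fb\subset\fp\cap\fq$ is maximal abelian, then $\dim\fb\ge2$ and
$$L=H\cdot\Exp\Sigma,$$
where $\Sigma$ is a compact connected taut submanifold of the Euclidean space $\fb$.
\end{theorem}

\noindent{\bf Remarks.}
1. The closest earlier results have stronger hypotheses. Gorodski and Thorbergsson \cite{Go-Th1} proved that variationally complete actions on compact symmetric spaces are hyperpolar. Christ \cite{Ch} (see also \cite{Go-He}) proved that equifocal submanifolds of $M$ of codimension at least two are orbits of hyperpolar actions. By the classification of Kollross \cite{Ko}, they are then orbits of Hermann actions. Equifocal submanifolds are taut and their normal spaces exponentiate to flat tori \cite{Te-Th1}, so this last conclusion is a case of Theorem \ref{main} in which $\Sigma$ is a point. We assume no group action and no condition on the normal bundle or the principal curvatures, and we use none of these three results.

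2. Every compact connected taut submanifold $\Sigma$ of an open alcove in $\fb$ occurs. Neither irreducibility nor the assumption on normal geodesics can be dropped (see Section \ref{last}).

3. We do not classify the taut submanifolds all of whose normal geodesics are closed. That problem contains the classification of taut submanifolds of spheres, which is open; see \cite{Go-Th2} and \cite{Wi2}. Nor do we address the conjecture of \cite{Te-Th2} on Riemannian metrics for which all points are taut; see \cite{Wi3} for recent work.

\medskip

The theorem has the following two consequences.

\begin{corollary}\label{homog}
Let $L$ be an orbit of a closed connected subgroup of $G$, with a normal geodesic which is not closed. Then $L$ is taut if and only if it is an orbit of a Hermann action.
\end{corollary}

Denote by $m_M$ the maximum of $m_\alpha+m_{2\alpha}$ over the restricted roots $\alpha$ of $M$, where $m_\alpha$ is the multiplicity. Thus $m_M=1$ for spaces of maximal rank and $m_M=2$ for Lie groups.

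\begin{corollary}\label{small}
The conclusion of Theorem \ref{main} holds for every taut submanifold with $2\dim L<n+r-m_M-2$. In particular, if $M$ has maximal rank and $r\ge3$, or if $M$ is a Lie group and $r\ge4$, it holds for every taut submanifold of dimension less than $n/2$.
\end{corollary}

\noindent{\bf Remarks.}
1. Terng and Thorbergsson asked whether totally geodesic submanifolds of compact symmetric spaces are taut \cite[Question 5.24]{Te-Th2}, and Gorodski \cite{Go} observed that the reflective ones are. Corollary \ref{homog} says which compact totally geodesic submanifolds of $M$ are taut, unless all their normal geodesics are closed.

2. The proof of Theorem \ref{main} goes as follows. The moment map sends the normal vectors of a fixed type to a Lagrangian submanifold of an adjoint orbit. In Section \ref{long} we use the focal points on long geodesics, together with the transcendence of the exponential function, to show that this submanifold is Lagrangian for several invariant symplectic forms at once. In Section \ref{group} we deduce that it is an orbit of a symmetric subgroup, and that the subgroup does not depend on the type. Section \ref{global} passes from an open subset of the normal bundle to all of $L$.

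\medskip

\noindent{\bf Note.} The inner product on $\fg$ is the negative of the Killing form, and $TM$ is identified with $T^*M$. A {\it Nash} map is a real analytic map which is algebraic \cite{BCR}. The spaces $G$, $M$, $TM$ carry their usual real algebraic structures.

\section{Normal geodesics and focal points}

\subsection{The type of a normal vector}\label{type}

Fix a maximal abelian subspace $\fa\subset\fp$ and a closed Weyl chamber $\fa^+$. Each $v\in TM=G\times_K\fp$ can be written as $[g,\xi]$ with a unique $\xi\in\fa^+$, which we call the {\it type} $I(v)$. The moment map of the $G$ action is $\mu[g,\xi]=\Ad_g\xi$.

Let $S$ be a relatively open face of $\fa^+$ and $\fs$ its linear span. All elements of $S$ have the same centralizer $G_0$, a connected group with Lie algebra $\fg_0=\fk_0\oplus\fp_0$. Put $\fm=\fg_0^\perp$ and $K_0=K\cap G_0$. Then $I^{-1}(S)=G/K_0\times S$. We write its tangent vectors, using left translation, as pairs $(u,\eta)\in(\fp_0\oplus\fm)\times\fs$. The Liouville form is $\lambda=\langle\xi,g^{-1}dg\rangle$, so that
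\begin{equation}\label{omega}
d\lambda((u,\eta),(u',\eta'))=\langle\eta,u'\rangle-\langle\eta',u\rangle-\langle\xi,[u,u']\rangle.
\end{equation}
The vector group $\fs$ acts by $y\cdot[g,\xi]=[g\exp y,\xi]$, and the geodesic flow is $v\mapsto(tI(v))\cdot v$.

The normal bundle $\nu L$ is Lagrangian. If it lies in $I^{-1}(S)$ near $v$, then (\ref{omega}) gives, for $u\in\fp_0$,
\begin{equation}\label{ruled}
(u,0)\in T_v\nu L\quad\Longleftrightarrow\quad u\perp dI(T_v\nu L).
\end{equation}

We call a subspace of $\fa$ {\it rational} if its image under $\exp$ is closed. The space $\fs$ is rational. So is the orthogonal complement of a rational subspace, because the inner product takes values in $4\pi^2\bZ$ on the kernel of $\exp|_{\fa}$. The next lemma does not use tautness.

\begin{lemma}\label{rank}
One of the following holds.

(a) The type is constant on each component of the unit normal bundle $\nu^1L$, and all normal geodesics are closed.

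(b) There are a face $S$, a rational subspace $\fb\subset\fs$ of dimension $k\ge2$, an open ball $B$ of $\fb$ contained in $S$, and an open subset $\cL\subset\nu L$, such that $I:\cL\to B$ is a trivial bundle with compact connected fibers $\cL_\xi$.
\end{lemma}

\begin{proof}
Choose a face $S$ of maximal dimension among those which meet $I(\nu L)$. Then $U=\nu L\cap I^{-1}(S)$ is open in $\nu L$. Let $k$ be the maximal rank of $I$ on $U$, attained at $v$. A neighborhood of $v$ is mapped onto a $k$-dimensional submanifold $\mathcal I\ni\xi=I(v)$. Let $\fc$ be the orthogonal complement of $T_\xi\mathcal I$ in $\fs$.

We claim that $\fc\cdot v\subset\nu L$. Given $c\in\fc$, take a function $f$ on $\fs$ which vanishes on $\mathcal I$ near $\xi$ and has gradient $c$ at $\xi$. Consider the flow $\psi_t(w)=(t\nabla f(I(w)))\cdot w$. By (\ref{ruled}), the set of $t$ for which $\psi_t$ maps the germ of $\nu L$ at $v$ into $\nu L$ is open. Let $t_0$ be a finite endpoint of its component containing $0$. By continuity $\psi_{t_0}(v)\in U$, and $d\psi_{t_0}$ identifies the two tangent spaces of $\nu L$. Thus $I$ has rank $k$ at $\psi_{t_0}(v)$, hence near it. Comparison with nearby $t$ shows that its local image has the same germ at $\xi$ as $\mathcal I$. The flow is therefore tangent to $\nu L$ near $\psi_{t_0}(v)$, a contradiction. This proves the claim.

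Since $\nu L$ is closed, it contains the orbit of $v$ under the closure of $\exp\fc$. By (\ref{ruled}) the Lie algebra of this closure lies in $\fc$. So $\fc$ and $T_\xi\mathcal I$ are rational. There are only countably many rational subspaces and $I$ is homogeneous, hence $\mathcal I$ is open in a rational subspace $\fb$.

If $k=1$, then $I$ is locally constant on $U\cap\nu^1L$, with rational direction. Each component of this open set is then closed as well. As $\nu^1L$ is connected or has two components exchanged by $-1$, we obtain (a).

If $k\ge2$, choose $\xi\in\mathcal I$ to be a regular value of ${\rm pr}_{\fb}\circ I|_U$. Then $I$ has rank $k$ along the compact set $\nu L\cap I^{-1}(\xi)$. Take a component of this set passing near $v$. Along it the local image of $I$ is everywhere open in $\fb$, and Ehresmann's theorem gives (b).
\end{proof}

\subsection{Focal spheres}

By a {\it ray system} we mean an $n$-manifold $X$ with a flow, a function $\ell$, and an immersion $w:X\to TM$ of constant nonzero length, such that $w$ carries the flow to the geodesic flow and $w^*\lambda=d\ell$. We denote by $q:X\to M$ the foot point of $w$. The basic example is
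\begin{equation}\label{true}
X=\nu^1L\times\bR,\qquad w(v,t)=\dot\gamma_v(t),\qquad \ell=t,
\end{equation}
for which $q$ is the normal exponential map in polar coordinates.

A critical point of $q$ is called {\it focal}, with multiplicity $\dim\ker dq$. It is {\it regular} if all nearby focal points have the same multiplicity. It is a {\it fold} if it has multiplicity one and the derivative of $\det dq$ along $\ker dq$ is nonzero. Folds persist under $C^2$-small perturbations of a map.

The tangent spaces of $X$ define Lagrangian spaces of Jacobi fields. As in the Morse index theorem, focal points are isolated on each flow line, and the total multiplicity on a segment with nonfocal ends is locally constant. The number of distinct focal points on such a segment is thus bounded and lower semicontinuous, so it is locally constant on an open dense set. By Baire's theorem, the flow lines all of whose focal points are regular form a residual set. The same holds for a smooth family of ray systems, with regularity understood in the total space.

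The following lemma goes back to Warner \cite{Wa}.

\begin{lemma}\label{sphere}
Assume that $q$ has no folds. Near a regular focal point of multiplicity $m$, the focal points form a hypersurface $\cF$ transverse to the flow, and $q$ submerses $\cF$ onto a submanifold $Z$ of codimension $m+1$. The function $\ell$ descends to $Z$, and $w$ identifies $\cF$ with an open subset of the bundle of round $m$-spheres
$$\Delta_z=\{w'\in T_zM\ :\ {\rm pr}_{T_zZ}\,w'=\nabla\ell(z),\ |w'|=|w|\},\qquad z\in Z.$$
For a family, these objects depend smoothly on the parameter.
\end{lemma}

\begin{proof}
Eliminating an invertible block of $dq$ leaves an $m\times m$ matrix function $\mathsf B$, which vanishes at the given point and has the same corank as $dq$. Its derivative along the flow sends a vanishing Jacobi field $J$ to the class of $J'$ modulo the image of $dq$. This is invertible, since $J'$ is orthogonal to that image. We normalize it to be the identity at the given point.

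Each nearby flow line contains a focal point, at which $\mathsf B=0$. Hence $\cF$ is the zero set of $\rho={\rm tr}\,\mathsf B/m$, and $d\mathsf B=d\rho\cdot{\rm id}$ at the given point. The symmetry of second derivatives gives $d\rho(e)e'=d\rho(e')e$ for $e,e'\in\ker dq$. If $m\ge2$, it follows that $\ker dq$ is tangent to $\cF$. If $m=1$, this is the absence of folds.

The argument applies at every point of $\cF$, so $q|_{\cF}$ has constant rank $n-1-m$. The remaining assertions follow from $d\ell=\langle w,dq\rangle$ and a count of dimensions.
\end{proof}

We use tautness through the following result.

\begin{theo}\label{MB}{\rm(\cite{Te-Th2}, \cite[Theorem A]{Wi1})}
A closed submanifold of a complete Riemannian manifold is taut if and only if the energy is a Morse--Bott function on $\mathcal P(L,p)$ for every $p$.
\end{theo}

So if $L$ is taut, the components of the fibers of $q$ in (\ref{true}) are compact submanifolds with tangent spaces $\ker dq$. In particular there are no folds.

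\begin{lemma}\label{whole}
Let $L$ be taut. In the ray system (\ref{true}), the fiber component $N$ through a regular focal point is mapped by $w$ onto the whole sphere $\Delta_z$.
\end{lemma}

\begin{proof}
By the implicit function theorem in the directions normal to $N$, for $z'$ near $z$ the solutions of $q=z'$ near $N$ lie on a submanifold $N_{z'}\cong N$ which depends smoothly on $z'$. If $z'\in Z$, these solutions include a compact $m$-dimensional fiber component, which must be all of $N_{z'}$. The identity $d\ell=\langle w,dq\rangle$ on $\bigcup_{z'\in Z}N_{z'}$ gives $w(N)\subset\Delta_z$. An immersion of a compact $m$-manifold into $\Delta_z$ is onto.
\end{proof}

\subsection{Weights and Hermann actions}\label{hermann}

For an abelian subspace $\fb\subset\fp$ and $\alpha\in\fb^*$, put
$$\fg_\alpha=\{x\in\fg^\bC:[b,x]=i\alpha(b)x\text{ for all }b\in\fb\}.$$
The nonzero $\alpha$ with $\fg_\alpha\ne0$ are the {\it weights}. Since $M$ is irreducible, $\fg$ is simple or is the sum of two simple ideals exchanged by the involution. In both cases $\fb$ acts faithfully on each simple ideal.

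\begin{lemma}\label{gen}
Let $W\subset\fb^*$ be a proper subspace and $\fu=\sum_{\alpha\notin W}\fg_\alpha$. Then $\fu+[\fu,\fu]=\fg^\bC$. In particular, the weights outside $W$ span $\fb^*$.
\end{lemma}

\begin{proof}
The complement $\sum_{\alpha\in W}\fg_\alpha$ normalizes $\fu$, so $\fu+[\fu,\fu]$ is an ideal. By faithfulness it meets each simple ideal.
\end{proof}

Let now $H$ be a symmetric subgroup and $\fb$ maximal abelian in $\fp\cap\fq$. We need the following standard facts (see \cite{HPTT}, \cite{Ma}, \cite{Goe-Th}, and for polar representations \cite{Da}, \cite{Pa-Te}).
\begin{itemize}
\item The orbit of $\Exp b$ is singular exactly when $b$ lies on a mirror of a certain affine Weyl group. The reflections are induced by elements of $H$, and the directions of the mirrors are the kernels of the weights. There is a {\it special point}, which lies on mirrors of all directions. The singular strata have codimension at least two in $M$.
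\item The slice representation at $\Exp b$ is polar, with section $\fb$ and with the mirrors through $b$ as its mirrors. Every Morse height function on one of its orbits is $\bZ_2$-perfect.
\item In a polar representation, if $x$ is a critical point of $\langle e,\cdot\rangle$ on an orbit, then $x$ and $e$ lie in a common section. The rank of the Hessian at $x$ is at least the number of mirrors in that section which contain neither $x$ nor $e$.
\end{itemize}

\begin{lemma}\label{trace}
Let $Q$ be an $H$-invariant submanifold of $M$, or an invariant submanifold of a slice representation. Its trace on $\fb$ is a submanifold with tangent spaces $TQ\cap\fb$, whose normal vectors in $\fb$ are normal to $Q$.
\end{lemma}

\begin{proof}
Passing to a slice, we may assume that $Q$ contains the origin of a polar representation of a connected group. Near the origin it is the graph of an equivariant map $V_1\to V_2$, where $V_1=T_0Q$ and $V_2=V_1^\perp$. By \cite[Theorem 4]{Da} we have $\fb=(\fb\cap V_1)\oplus(\fb\cap V_2)$, and the orbits are products of orbits in $V_1$ and $V_2$. So the values of the map are fixed vectors. These lie in $\fb$, and the lemma follows.
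\end{proof}

\section{Long normal geodesics}\label{long}

Until the end of Section \ref{secinv} we assume that $L$ is taut and that we are in case (b) of Lemma \ref{rank}, whose notation we keep.

\subsection{The limit of the normal exponential map}

For $v=[g,\xi]\in\cL$, let $\fl\subset\fm$ be the projection of $T_v\cL_\xi$ to $\fm$. By (\ref{ruled}) the kernel of this projection is $\fp_0\cap\fb^\perp$. Thus $\dim\fl=n-\dim\fp_0=\frac12\dim\fm$. Put
$$\omega_b(u,u')=\langle b,[u,u']\rangle,\qquad b\in\fb,\quad u,u'\in\fm.$$
By (\ref{omega}), $\fl$ is Lagrangian for $\omega_\xi$.

On $\fb\times\cL$ define $w(y,v)=y\cdot v$ and $\ell(y,v)=\langle I(v),y\rangle$, and let $q$ be the foot point of $w$. Since $\lambda$ vanishes on $\nu L$,
\begin{equation}\label{action}
w^*\lambda=\langle I,dy\rangle,\qquad d\ell=\langle y,dI\rangle+\langle w,dq\rangle.
\end{equation}
On $X_\xi=\fb\times\cL_\xi$ the map $w$ is an immersion, with tangent space $\fp_0\oplus\Ad(\exp(-y))\fl$. Together with the flow $y\mapsto y+t\xi$, the $X_\xi$ form a smooth family of ray systems.

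For small $\epsilon$ we also consider
$$X_{\xi,\epsilon}=\{(y,v)\ :\ I(v)=\xi+\epsilon y\}.$$
Over bounded sets of $y$, a trivialization of $\cL$ identifies these manifolds with each other, and $X_{\xi,0}=X_\xi$. Call $(\xi,\epsilon)$ {\it admissible} if $\epsilon>0$ and $\exp(\xi/\epsilon)=e$. In that case
$$q(y,v)=g\exp(\xi/\epsilon+y)\,o=\exp^\perp(v/\epsilon),\qquad v=[g,\xi+\epsilon y].$$
So $q|_{X_{\xi,\epsilon}}$ is the normal exponential map of $L$ on an open subset of $\nu L$. As $\fb$ is rational, every $(\xi,0)$ is a limit of admissible pairs.

\begin{lemma}\label{affine}
The ray systems $X_\xi$ have no folds. Near a regular focal point of this family, the restriction of $y$ to each fiber of $\cF\to Z$ is an affine function of $w\in\Delta_z$.
\end{lemma}

\begin{proof}
A fold would persist for nearby admissible pairs, contrary to Theorem \ref{MB}. Hence Lemma \ref{sphere} applies, and we write $Z_\xi$ for the image of the focal hypersurface of $X_\xi$. For $b\in\fb$ choose a curve $z(s)\in Z_{\xi+sb}$ with $z(0)=z$. It lifts through every point of the fiber over $z$. By (\ref{action}), $\langle b,y\rangle+\langle w,\dot z(0)\rangle$ is the derivative of $\ell$ along this curve, which does not depend on the point of the fiber.
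\end{proof}

\subsection{A transcendence argument}

\begin{propo}\label{iso}
At every point of $\cL$, the space $\fl$ is isotropic for all $\omega_b$, $b\in\fb$.
\end{propo}

We will move along chains of focal spheres. This device is due to Pinkall and was used in \cite{Ce-Ch-Je} to prove that proper Dupin hypersurfaces are algebraic. Here it shows that both $y$ and $\exp y$ change algebraically around a closed chain, which is only possible if they do not change. The next theorem provides enough spheres.

\begin{theo}\label{wilk}{\rm(\cite[Corollary 10]{Wil})}
Along a complete geodesic in a manifold of nonnegative curvature, a Lagrangian space of normal Jacobi fields is spanned by its parallel fields and its fields which vanish somewhere.
\end{theo}

By continuity it suffices to prove the proposition at points $v$ for which there is $x_0=(y,v)\in X_\xi$ whose flow line has only regular focal points. We fix such a point. The Jacobi fields defined by $T_{x_0}X_\xi$ are spanned by the velocity field and a Lagrangian space of normal fields. The parallel ones correspond to $\fp_0$, the kernel of $d\mu$. The map $\mu\circ w$ is invariant under the flow and has constant rank $d=\dim\fl$. By Theorem \ref{wilk} there are focal points $x_i=(y+t_i\xi,v)$ and vectors $e_i\in\ker dq_{x_i}$, $1\le i\le d$, whose images under $d(\mu\circ w)$ are linearly independent.

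For each $i$ we define a map $F_i(x,s)\in X_\xi$, for $x$ near $x_0$ and small $s\in\bR$, with $F_i(x,0)=x$. Fix a curve $c(t)$ in $\fb$ such that $c(0)=t_i\xi$, $\dot c(0)=\xi$, and $\exp c(t)$ is Nash. Fix also a local Nash vector field on $M$ whose value at $q(x_i)$ is $dw(e_i)$. Then proceed in three steps.
\begin{itemize}
\item Add to the $y$-coordinate of $x$ the unique $c(t)$, with $t$ small, which brings $x$ into the focal hypersurface $\cF$ through $x_i$.
\item At the resulting point write $w=w^\top+w^\perp$ with respect to $Z$, and let $e$ be the projection of the chosen vector field to $T_w\Delta_z$. Move in $\cF$ to the point
$$w^\top+|w^\perp|\,\frac{w^\perp+se}{|w^\perp+se|}\in\Delta_z.$$
\item Subtract the same $c(t)$ from the $y$-coordinate.
\end{itemize}

Locally we identify $X_\xi$ with its image under $w$ and write it as a graph in a Nash chart of $TM$. Call a germ $\gamma:(\bR^j,0)\to X_\xi$ {\it tame} if $w\circ\gamma$ is Nash, and if all partial derivatives of the graph function and of the coefficients of the form $dy$, evaluated at $\gamma(u)$, are Nash functions of $u$. This does not depend on the chart. Constant germs are tame.

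\begin{lemma}\label{tame}
If $\gamma$ is tame and $\gamma(0)=x_0$, then $\gamma'(u,s)=F_i(\gamma(u),s)$ is tame, and $y(\gamma'(u,s))-y(\gamma(u))$ is Nash.
\end{lemma}

\begin{proof}
The derivatives of a composite, inverse, or implicit function at a point are rational functions of the derivatives of the data at the corresponding points. We apply this to each of the three steps.

Translation of $y$ by $c(t)$ preserves $dy$ and is induced by a Nash transformation of $I^{-1}(S)$, which depends on $t$ in a Nash way. The translates of $\gamma(u)$ therefore form a tame germ in $(u,t)$. The equation $\rho=0$ of $\cF$ is a Nash expression in the $1$-jet of the graph function, so its solution $t(u)$ is Nash. Thus the first step produces a tame germ $\gamma_1$ in $\cF$, and the jets of $\cF$ along $\gamma_1$ are Nash.

By Lemma \ref{affine}, for $b\in\fb$ we have on $\cF$
\begin{equation}\label{yaff}
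\langle b,y\rangle=f_b(z)+\langle n_b(z),w\rangle,
\end{equation}
with a function $f_b$ and a normal field $n_b$ on $Z$. The vector $n_b(z)$ is determined by the first two derivatives of $y$ along the fiber at any one of its points. The manifold $Z$ is the image of a map of constant rank on $\cF$, and $\nabla\ell=w^\top$. Hence the jets of $Z$, $\nabla\ell$, $n_b$, and $df_b$ at $q(\gamma_1(u))$ are Nash functions of $u$.

Conversely, by Lemma \ref{sphere} and (\ref{yaff}), these jets determine the jets of $\cF$ and $dy|_{\cF}$ at every point of the same fiber, by Nash formulas. Now $X_\xi$ is the flow-out of $\cF$ under the geodesic vector field, which is Nash. The form $dy$ is invariant under this field and takes the value $\xi$ on it. So the jets of $X_\xi$ and $dy$ are determined in the same way. The second step thus produces a tame germ, and by (\ref{yaff}) it changes $y$ by a Nash function.

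The third step preserves tameness as the first one does, and the two translations of $y$ cancel.
\end{proof}

\noindent{\it Proof of Proposition \ref{iso}.}
Consider the $\fb$-valued form $\vartheta={\rm pr}_{\fb}(g^{-1}dg)$ on $G/K_0$, pulled back to $X_\xi$. It is invariant under translations of $y$ and vanishes on $\ker dq$. Therefore
\begin{equation}\label{hor}
\vartheta(\partial_sF_i)=0.
\end{equation}
The fibers of $\mu\circ w$ are tangent to the $y$-directions and to the directions $\fp_0\cap\fb^\perp$ in $\cL_\xi$. On these fibers we thus have
\begin{equation}\label{vert}
\vartheta=dy.
\end{equation}

Put $\Gamma(u_1,\dots,u_d)=F_d(\cdots F_2(F_1(x_0,u_1),u_2)\cdots,u_d)$. By the choice of the $e_i$, the map $\mu w\Gamma$ parametrizes the local image of $\mu\circ w$. Fix $i$, put $\Gamma'(u,s)=F_i(\Gamma(u),s)$, and define $u'=u'(u,s)$ by $\mu w\Gamma(u')=\mu w\Gamma'(u,s)$. By Lemma \ref{tame}, the maps $w\Gamma$, $w\Gamma'$, $u'$, and
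$$h(u,s)=y(\Gamma'(u,s))-y(\Gamma(u'))$$
are Nash. Using a local Nash section of $G\to G/K_0$, write $w\Gamma(u')=[g,\xi]$ and $w\Gamma'(u,s)=[g',\xi]$. Then $g^{-1}g'\in G_0$.

Let $b\in\fb$ satisfy $\exp b=e$. The product
$$\chi=\prod_\alpha\det(\Ad|_{\fg_\alpha})^{\alpha(b)/2\pi}$$
is an algebraic character of $G_0$ with differential $\frac{i}{2\pi}\langle b,\cdot\rangle$. Integrating (\ref{vert}) from $\Gamma(u')$ to $\Gamma'(u,s)$ gives
$$\chi(g^{-1}g')=\exp\left(\tfrac{i}{2\pi}\langle b,h\rangle\right).$$
An algebraic function whose exponential is algebraic is constant. Since such $b$ span $\fb$ and $h(u,0)=0$, we get $h=0$.

Differentiate at $s=0$. The vector $\partial_s\Gamma'-d\Gamma(\partial_su')$ is tangent to a fiber of $\mu\circ w$ and is annihilated by $dy$. By (\ref{vert}) and (\ref{hor}), $\Gamma^*\vartheta$ vanishes on $\partial_su'$. As $i$ varies, these vectors form a basis of $\bR^d$ for every small $u$. Thus $\Gamma^*\vartheta=0$, and so $\Gamma^*d\vartheta=0$. Since $\langle b,d\vartheta\rangle=-\omega_b$, the space $\Ad(\exp(-y))\fl$ is isotropic for every $\omega_b$. Hence so is $\fl$.
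\hfill$\square$

\section{The symmetric subgroup}\label{group}

\subsection{An involution for each type}

For a line $D\subset\fb^*$ let $\fm_D=\fm\cap\sum_{\alpha\in D}\fg_\alpha$. The operator $\ad_\xi^{-1}\ad_b$ of $\fm$ represents $\omega_b$ in terms of $\omega_\xi$. By Proposition \ref{iso} it preserves the Lagrangian subspace $\fl$. It acts on $\fm_D$ as the scalar $\alpha(b)/\alpha(\xi)$, $\alpha\in D$. Hence
$$\fl=\bigoplus_D\fl_D,\qquad \fl_D=\fl\cap\fm_D,$$
and $\fl_D$ is Lagrangian in $\fm_D$.

Let $P\subset G$ be the preimage of a small piece of $w(X_\xi)\subset G/K_0$. Its tangent space at $g$ is $g(\fg_0\oplus\fl)$, where $\fl$ depends on $g$. Take vector fields $gU(g)$ and $gU'(g)$ on $P$ with $U\in\fl_D$, $U'\in\fl_{D'}$, and $D\ne D'$. Their bracket corresponds to
\begin{equation}\label{bracket}
[U,U']+dU'(U)-dU(U').
\end{equation}
The last two terms lie in $\fm_D\oplus\fm_{D'}$, and the first one lies in the sum of the other $\fm_{D''}$. It follows that
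\begin{equation}\label{closed}
[\fl_D,\fl_{D'}]\subset\fl\qquad\text{for }D\ne D'.
\end{equation}

Let $J$ be the complex structure on $\fm$ which acts as $i$ on $\fg_\alpha$ when $\alpha(\xi)>0$. It preserves every $\omega_b$, and $\omega_\xi(u,Ju)$ is definite. So $\fm=\fl\oplus J\fl$.

\begin{lemma}\label{invol}
There is a unique involutive automorphism $\iota$ of $\fg$ which is $1$ on $\fl$ and $-1$ on $J\fl$. It acts as $-1$ on $\fb$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\fm$ generates $\fg$. Define $\iota$ on $\fm^\bC$ as prescribed. For an open ray $\varrho\subset\fb^*$ put $\fn_\varrho=\sum_{\alpha\in\varrho}\fg_\alpha$. As $\iota$ anticommutes with $J$, it maps $\fn_\varrho$ to $\fn_{-\varrho}$.

Let $x\in\fn_\varrho$ and $x'\in\fn_{\varrho'}$, where the rays are not parallel. By (\ref{closed}), $\iota$ fixes $[x+\iota x,x'+\iota x']$. The four terms of this bracket have weights in the four disjoint open quadrants spanned by $\pm\varrho$ and $\pm\varrho'$. Hence $\iota[x,x']=[\iota x,\iota x']$.

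We now show, in the spirit of Steinberg's presentation of Chevalley groups, that these brackets are a set of defining relations for $\fg^\bC$. Let $\hat\fg$ be the Lie algebra generated by the vector space $\fm^\bC$, subject to the bracket relations between $\fg_\alpha$ and $\fg_\beta$ for nonproportional $\alpha,\beta$. Since $k\ge2$, Lemma \ref{gen} applies to $W=\bR\alpha$. So each element of $\fg_\alpha$ is a sum of brackets $[z,z']$ with $z\in\fg_\beta$, $z'\in\fg_{\alpha-\beta}$, and $\beta\notin\bR\alpha$. In particular $\hat\fg$ is perfect.

Let $x'\in\fg_{\alpha'}$, with $\alpha'\in\bR\alpha$ and $\alpha+\alpha'\ne0$. On the right-hand side of
$$[[z,z'],x']=[[z,x'],z']+[z,[z',x']]$$
all brackets involve nonproportional weights. Therefore $[\fg_\alpha,\fg_{\alpha'}]\subset\fg_{\alpha+\alpha'}$ in $\hat\fg$. By the Jacobi identity, $[\fg_\alpha,\fg_{-\alpha}]$ preserves $\fg_\beta$ for $\beta\notin\bR\alpha$, and then for all weights $\beta$ by the decomposition above. So $\hat\fg$ is the sum of $\fm^\bC$ and a subspace of weight zero.

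The kernel of the surjection $\hat\fg\to\fg^\bC$ is thus an ideal of weight zero, hence central. A perfect central extension of a semisimple Lie algebra is trivial, so $\hat\fg=\fg^\bC$. As $\iota$ preserves the relations, it extends to an automorphism, which is real and involutive.

Finally, both $\fl$ and $J\fl$ are isotropic for $\omega_b$, so $\iota$ reverses $\omega_b$. Thus $\iota b+b$ is orthogonal to $\fm+[\fm,\fm]=\fg$.
\end{proof}

The involution $\tau=\Ad_g\iota\Ad_g^{-1}$ depends only on the point $[g,\xi]\in\cL$, and does so smoothly.

\begin{lemma}\label{const}
The involution $\tau$ is constant on each $\cL_\xi$.
\end{lemma}

\begin{proof}
We work on $P$, and after a translation near $g=e$. Let $\fg=\fh\oplus\fq$ be the decomposition for $\tau_e$. Nearby involutions are conjugate to it, so $\tau_g=\Ad(\exp a(g))\tau_e\Ad(\exp(-a(g)))$ with a smooth map $a:P\to\fq$, $a(e)=0$. Its differential $a'$ at $e$ vanishes on $\fg_0$, since $P$ is locally invariant under right multiplication by $G_0$.

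Let $u\in\fl$. Differentiating $\tau_g\Ad_g\xi=-\Ad_g\xi$ gives $[u-a'(u),\xi]\in\fq$. But $[u,\xi]\in\fq$ and $[a'(u),\xi]\in\fh$. Hence $a'(u)\in\fg_0$.

The element $U(g)=\Ad(g^{-1}\exp a(g))u$ is fixed by the involution $\iota$ at $g$, so $gU(g)$ is tangent to $P$. For two such fields, (\ref{bracket}) at $e$ equals
$$-[u,u']+[a'(u),u']-[a'(u'),u].$$
This lies in $\fg_0\oplus\fl$, and so does $[u,u']\in\fh$. The other two terms lie in $\fm\cap\fq=J\fl$. Therefore $[a'(u),u']=[a'(u'),u]$.

If $u\in\fl_D$ and $u'\in\fl_{D'}$ with $D\ne D'$, the two sides lie in $\fm_{D'}$ and $\fm_D$, so they vanish. As $\fg_0$ commutes with $J$, the element $a'(u)$ centralizes $\fm_{D'}$ for every $D'\ne D$. By Lemma \ref{gen}, $a'(u)=0$. The lemma follows because $\cL_\xi$ is connected.
\end{proof}

\subsection{Independence of the type}\label{indep}

Write $\tau_\xi$ for the value of $\tau$ on $\cL_\xi$ and $H_\xi$ for the corresponding symmetric subgroup.

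\begin{propo}\label{inv}
The group $H=H_\xi$ does not depend on $\xi$, and $\cL$ is $H$-invariant.
\end{propo}

\begin{proof}
Fix $\xi_0\in B$. After translating $L$ we may assume that $[e,\xi_0]\in\cL$. Put $H=H_{\xi_0}$, with decomposition $\fg=\fh\oplus\fq$. Then $\fb\subset\fp\cap\fq$, and we extend $\fb$ to a maximal abelian subspace $\fb'$ of $\fp\cap\fq$. We note that
\begin{equation}\label{span}
\Ad(H)\fb\ \text{ spans }\ \fq.
\end{equation}
Indeed, its span $\fq_1$ commutes with its orthogonal complement in $\fq$. So $\fq_1+[\fq_1,\fq_1]$ is an ideal containing $\fb$, and it must be $\fg$.

For $\xi$ near $\xi_0$ write $H_\xi=\exp(a(\xi))H\exp(-a(\xi))$, with $a(\xi)\in\fq$ and $a(\xi_0)=0$. Let $R:\fb\to\fq$ be the differential of $a$ at $\xi_0$. We show that $R=0$ by counting long geodesics which end near a special point.

{\it Step 1: a compact fiber.} The image of $d\mu$ on $\cL_\xi$ is the tangent space of an $H_\xi$-orbit. Since $\cL_\xi$ is compact and connected, $\mu(\cL_\xi)$ is one such orbit. The set $w(X_\xi)$ is compact, and it is open in each fiber $G_0/K_0$ of $\mu$ which it meets. So it is the full preimage of this orbit in $I^{-1}(\xi)$.

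After translation by $\exp(-a(\xi))$, the orbit becomes an $H$-orbit in the set $\{gG_0:\Ad_g\fb\subset\fq\}$. In this set the orbit of $eG_0$ is open, since $u\in\fm$ and $[u,\xi_0]\in\fq$ imply $u\in\fh$. By continuity,
$$w(X_\xi)=\{[\exp(a(\xi))hg_0,\xi]\ :\ h\in H,\ g_0\in G_0\},$$
and $w$ is a covering of this manifold.

Let $b_0\in\fb'$ be a special point, $p=\Exp b_0$, and $p_\xi=\exp(a(\xi))p$. The fiber of $w(X_\xi)$ over $p_\xi$ contains
$$O_\xi=\exp(a(\xi))H_p^0\,[\exp b_0,\xi].$$
The vertical tangent vectors of $w(X_\xi)$ along $O_\xi$ come from elements of $\fl\subset\fh$ whose Killing fields vanish at $p$, so they are tangent to $O_\xi$. Lift the $O_\xi$ to a smooth family of connected fiber components $N_\xi\subset X_\xi$. Then $TN_\xi=\ker dq$. Write $O$ and $N$ when $\xi=\xi_0$.

The manifold $O$ is an orbit in the slice representation $V$ at $p$. We identify $V$ via $\mu$ with a subspace of $\fq$ containing $\fb'$, so that $O$ is the orbit of $\xi_0$. Put $\phi=R^*|_V:V\to\fb$. The function $\ell$ is constant on each $N_\xi$. Differentiating its value with respect to $\xi$, we obtain from (\ref{action})
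\begin{equation}\label{linear}
y={\rm const}-\phi(w)\qquad\text{on }N.
\end{equation}
In particular $y$ is bounded on $N$, and so $N$ is a compact covering of $O$.

{\it Step 2: a family of perfect functions.} For $\eta\in T_pM$ put
$$f_\eta=\tfrac12|y|^2+\langle w,\eta\rangle.$$
By (\ref{linear}) this function on $N$ descends to $O$. We claim that it is $\bZ_2$-perfect on $O$ whenever it is a Morse function.

Let $\eta$ range over a large ball. In a fixed small tubular neighborhood of $N$ consider the equation
\begin{equation}\label{eq}
q(x)=\exp(a(\xi))\exp_p(\epsilon\eta),\qquad x\in X_{\xi,\epsilon},
\end{equation}
for $(\xi,\epsilon)$ near $(\xi_0,0)$. It has no solutions on the boundary of the neighborhood. Along $N$ the image of $dq$ is the orthogonal complement of $dw(TN)$. Solving in the directions normal to $N$ reduces (\ref{eq}) to the vanishing of a $1$-form on $N$, which depends smoothly on $(\xi,\epsilon,\eta)$. By Step 1 this form is zero when $\epsilon=0$, so we may divide it by $\epsilon$.

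Let us compute the quotient at $(\xi_0,0)$. By (\ref{action}), on $\bigcup_\epsilon\{\epsilon\}\times X_{\xi_0,\epsilon}$ we have $w^*d\lambda=d\epsilon\wedge d(\frac12|y|^2)$. Evaluating on a lift of $\partial_\epsilon$ and on $e\in TN$ gives
$$\langle dw(e),\eta-\partial_\epsilon q\rangle=df_\eta(e).$$
So the quotient is $df_\eta$. If $f_\eta$ is Morse and $(\xi,\epsilon)$ is admissible and close to $(\xi_0,0)$, the solutions of (\ref{eq}) are therefore nondegenerate and correspond bijectively to the critical points of $f_\eta$ on $N$.

For an admissible pair, $q$ is the normal exponential map of $L$. Its focal points of multiplicity one are regular, so by Lemma \ref{sphere} their images lie in countably many submanifolds of codimension two. The images of the other focal points have Hausdorff dimension at most $n-2$ by \cite[3.4.3]{Fe}. Thus the critical values do not disconnect a ball, and the number of solutions of (\ref{eq}) is the same at all regular values.

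Consequently all Morse functions $f_\eta$ have the same number of critical points. For large generic $\eta$, this number on $O$ is that of a Morse height function, which is perfect. The claim follows.

{\it Step 3: conclusion.} Suppose that $\phi\ne0$, and let $W=(\ker\phi)^\perp\subset V$. Then $\dim W\le k$. For nonzero $e\in\fb'$, the weights of $\fb'$ which do not vanish on $e$ span $\fb'^*$, by Lemma \ref{gen}. At least $k$ pairwise nonproportional ones are nonzero on $\fb$, hence on $\xi_0$. Since $b_0$ is special, Section \ref{hermann} shows that the critical set of any nonzero height function on $O$ has codimension at least $k$.

The projective space of $W$ has dimension less than $k$. So some point of $O$ is critical for no nonzero $e\in W$, and $\phi:O\to\phi(V)$ is a submersion there. By Sard's theorem it has a regular value $c$ with nonempty fiber $Q$.

The function $\frac12|\phi-c|^2$ equals some $f_\eta$ up to a constant. A small regular sublevel set of it is a tubular neighborhood of $Q$, and is isotopic to a sublevel set of a nearby Morse function $f_{\eta'}$. By Step 2, $H_*(Q;\bZ_2)\to H_*(O;\bZ_2)$ is injective. But $Q$ is a regular fiber of a map from a closed manifold to a vector space of positive dimension, so it bounds in $O$. This is a contradiction.

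Thus $\phi=0$, and in particular $R\fb\perp\fb$. The same argument at $hp$, for $h\in H$, gives $R\fb\perp\Ad_h\fb$. By (\ref{span}), $R=0$. Hence $\tau$ is constant on $\cL$ and $\mu(\cL)\subset\fq$. The Hamiltonian functions of $\fh$ vanish on the Lagrangian submanifold $\cL$, so their vector fields are tangent to it. They preserve the compact fibers $\cL_\xi$, and $\cL$ is $H$-invariant.
\end{proof}

\section{Proofs of the main results}\label{global}

\subsection{Invariance of $L$}\label{secinv}

We keep the notation and the normalization of Section \ref{indep}. If $L$ is real analytic, its invariance follows at once from Proposition \ref{inv}. In the smooth case we continue along curvature spheres in $\fb$.

Let $\nu^1$ be the component of $\nu^1L$ which meets the cone over $\cL$. For small $\delta>0$, the set $T=\exp^\perp(\delta\nu^1)$ is a compact connected embedded hypersurface, with a unit normal field $\mathbf n$. The set $\cL$ defines an $H$-invariant open subset of $T$. By continuity we have:

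\smallskip
\noindent$(*)$ {\it If $p$ lies in the closure of an $H$-invariant open subset of $T$, then $H_p$ fixes $\mathbf n(p)$.}

\begin{lemma}\label{section}
We have $\fb'=\fb$.
\end{lemma}

\begin{proof}
Suppose that $\fc=\fb'\cap\fb^\perp$ is nonzero. By (\ref{ruled}) and the compactness of $\cL_{\xi_0}$, we have $[\exp c,\xi_0]\in\cL$ for all $c\in\fc$. By Lemma \ref{gen}, some weight $\alpha$ of $\fb'$ vanishes neither on $\xi_0$ nor on $\fc$. Choose $c$ so that $c+\delta\xi_0/|\xi_0|$ lies on a mirror parallel to $\ker\alpha$. The reflection in this mirror fixes the corresponding point of $T$ and moves its normal, contrary to $(*)$.
\end{proof}

Put $\tilde T=\{y\in\fb:\Exp y\in T\}$, and consider its closed subset
$$A=\{y\in\fb\ :\ H\cdot\Exp y\subset T\}.$$
Call a hypersurface of $\fb$ {\it good} if its principal curvatures are nonzero and have constant multiplicities. It is {\it proper Dupin} if moreover each principal curvature is constant along its own principal directions. The leaves of the principal foliations are then open subsets of round spheres, which we call its curvature spheres. A connected proper Dupin hypersurface is contained in an irreducible real algebraic hypersurface \cite{Ce-Ch-Je}.

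\begin{lemma}\label{dupin}
A good hypersurface $Y'\subset A$ is proper Dupin, and $A$ contains its complete curvature spheres.
\end{lemma}

\begin{proof}
No open part of $Y'$ lies in a mirror. Away from the mirrors, $H\cdot\Exp Y'$ is open in $T$, and $\Exp$ maps the normal lines of $Y'$ to normal geodesics of $L$. For a residual set of points of $Y'$, this geodesic and its $H$-translates have only regular focal points. By continuity it suffices to consider such points.

A principal curvature $\kappa$ determines a focal point on each normal line, hence a local map from $Y'$ to a focal hypersurface $\cF$. Its derivative along a corresponding principal vector $e$ is the sum of an element of $\ker dq$ and $\pm d(1/\kappa)(e)$ times the flow vector. By Lemma \ref{sphere}, $d\kappa(e)=0$.

The segments from a complete curvature sphere to its focal point are mapped to geodesics with a common endpoint $z$. Their final velocities form a round sphere in $T_zM$. An open part of it lies in $\Delta_z$, hence all of it does. By Lemma \ref{whole} the complete curvature sphere is mapped into $T$. The same holds after applying any $h\in H$.
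\end{proof}

\begin{propo}\label{all}
There is a compact hypersurface $\Sigma'\subset\fb$, which is a component of $\tilde T$, such that $T=H\cdot\Exp\Sigma'$. In particular $L$ is $H$-invariant.
\end{propo}

\begin{proof}
Away from the mirrors, the open subset of $T$ defined by $\cL$ traces a hypersurface in $A$. Its Gauss map is a local diffeomorphism, because $I$ has rank $k$. So $A$ contains a connected good hypersurface. By Lemma \ref{dupin} it lies in an irreducible algebraic hypersurface $Y$.

Let $Y^\circ$ be the set of nonsingular points of $Y$ at which the principal curvatures are nonzero and the number of distinct ones is maximal. It is semialgebraic, and $\dim(Y\setminus Y^\circ)\le k-2$. Suppose that a component of $Y^\circ$ has a nonempty open subset in $A$. Then it is proper Dupin by analyticity. By Lemma \ref{dupin}, the interior of $A$ in this component is saturated by all principal foliations, so it is the whole component.

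Let $E$ be the closure of the union of the components of $Y^\circ$ which lie in $A$. Along $E$ the normal $\mathbf n$ is tangent to $\Exp\fb$, so $\tilde T$ is a smooth hypersurface near $E$. We claim that $E$ is open in $\tilde T$.

Otherwise the frontier of $E$ separates $\tilde T$ locally. As it lies in $Y\setminus Y^\circ$, it then contains a smooth semialgebraic piece of dimension $k-2$ with $E$ on exactly one side. On that side choose a semialgebraic orthonormal frame of principal vectors. Being bounded and semialgebraic, it extends continuously to the frontier near a generic point. One of its vectors is transverse to the frontier there. Following an integral curve of this vector, we find a curvature sphere which reaches the frontier transversally. The complete sphere lies in $A\subset\tilde T$, so it passes to the other side.

The nearby curvature spheres define an analytic map from the product of a disc and a sphere to $A\cap Y$, of generic rank $k-1$. So $A$ contains an open subset of $Y^\circ$ on the other side. That subset belongs to $E$, a contradiction. The claim is proved.

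Let $\Sigma'$ be a component of $E$. It is a component of $\tilde T$. Since $A$ is invariant under the affine Weyl group, the reflection in any mirror which meets $\Sigma'$ preserves $\Sigma'$. If $\Sigma'$ were unbounded, it would meet two parallel mirrors and be invariant under a translation. Its Zariski closure $Y$ would then be a cylinder, and $Y^\circ$ would be empty. Hence $\Sigma'$ is compact.

The compact set $H\cdot\Exp\Sigma'$ is open in $T$ at its points on nonsingular orbits. At its other points $T$ is transverse to the singular strata, by $(*)$. These points form a closed set of codimension at least two in $T$, which does not disconnect $T$. Therefore $H\cdot\Exp\Sigma'=T$. It follows that $\nu^1$ and $L$ are $H$-invariant.
\end{proof}

\subsection{The theorem and its corollaries}

\noindent{\it Proof of Theorem \ref{main}.}
The hypothesis excludes case (a) of Lemma \ref{rank}. The statement is unaffected by translating $L$ or by the choice of the section, so we keep the normalization above. By Proposition \ref{all} and Lemma \ref{section}, $L$ is invariant under the symmetric subgroup $H$, and $\fb$ is maximal abelian in $\fp\cap\fq$. An element of $\fg$ whose Killing field is tangent to $L$ is orthogonal to $\mu(\cL)=\Ad(H)B$. By (\ref{span}) it lies in $\fh$. So $H$ is the identity component of the stabilizer of $L$.

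By Lemma \ref{trace}, $\tilde L=\{y\in\fb:\Exp y\in L\}$ is a closed submanifold whose normal vectors are normal to $L$. Let $\Sigma$ be its component containing the points $y-\delta\mathbf n$, $y\in\Sigma'$. Then $L=H\cdot\Exp\Sigma$. The corresponding component of the unit normal bundle of $\Sigma$ is mapped at distance $\delta$ into $\tilde T$, hence into $\Sigma'$. So $\Sigma$ is compact.

It remains to show that $\Sigma$ is taut. Let $z\in\fb$ and $p=\Exp z$. By Theorem \ref{MB}, the final velocities of the critical points in $\mathcal P(L,p)$ form an invariant submanifold $\Delta$ of the slice representation at $p$, with components of various dimensions. Its trace on $\fb$ consists of the vectors $z-y$, where $y$ is a critical point of $|y-z|^2$ on $\tilde L$. A null vector $e$ of the Hessian at $y$ gives the $L$-Jacobi field $(1-t)e$, so $e\in T\Delta\cap\fb$. By Lemma \ref{trace}, the critical set is a submanifold and $e$ is tangent to it. Thus all squared distance functions on $\Sigma$ are Morse--Bott, and $\Sigma$ is taut by Theorem \ref{MB}.
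\hfill$\square$

\medskip

\noindent{\it Proof of Corollary \ref{homog}.}
If $L$ is taut, the given subgroup lies in the group $H$ of Theorem \ref{main}, which is therefore transitive on $L$. The converse is the theorem of Bott, Samelson, and Hermann.
\hfill$\square$

\medskip

\noindent{\it Proof of Corollary \ref{small}.}
Suppose that case (a) of Lemma \ref{rank} holds, and let $c$ be the codimension of $L$. We may assume that $\xi\in\fa^+$ is a unit normal vector at $o$. The component of $\xi$ in the unit normal sphere is a great sphere of dimension $c-1$ contained in $\Ad(K)\xi$.

For $b\in\fa$ orthogonal to $\xi$, the tangent space of this sphere at $\xi$ is isotropic for the second fundamental form of $\Ad(K)\xi$ in the direction $b$. This form has eigenvalues $-\alpha(b)/\alpha(\xi)$, with multiplicities $m_\alpha$. For generic $b$, only roots proportional to $\xi$ give zero, so its nullity is at most $m_M$. Since $\dim\Ad(K)\xi\le n-r$, we obtain
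$$c-1\le\tfrac12(n-r+m_M),$$
that is, $2\dim L\ge n+r-m_M-2$. Below this bound we are in case (b), which is all that the proof of Theorem \ref{main} uses.
\hfill$\square$

\section{Examples and counterexamples}\label{last}

\subsection{Examples}

When $\Sigma$ is a point, $L$ is an orbit of a Hermann action. The case $H=K$, $\Sigma=\{0\}$ gives $\Omega(G/K)$ and the real locus of $\Omega(G)$ studied in \cite{Je-Ma}. When $H=K$ and $\Sigma$ is a small sphere centered at the origin, $L$ is a geodesic sphere.

More generally, let $H$ be any symmetric subgroup and $\Sigma$ any compact connected taut submanifold of an open alcove in $\fb$. Then $L=H\cdot\Exp\Sigma$ is taut (cf. the constructions in \cite{Wi1}). Indeed, an $L$-Jacobi field is the sum of an $H$-Killing field, which is orthogonal to the section, and a $\Sigma$-Jacobi field, which is tangent to it. If the sum vanishes at the endpoint $p$, so do both summands. They are then tangent to the family of geodesics obtained by applying $H_p$ to a critical manifold of a squared distance function on $\Sigma$. So the energy is Morse--Bott.

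The theorem also gives a simple obstruction. If $r\ge3$, a maximal flat of $M$ satisfies the inequality of Corollary \ref{small}. The Lie algebra of its stabilizer is the centralizer of $\fa$. This is not a symmetric subalgebra, because some root spaces have a nonzero bracket in a third root space. So the maximal flats are not taut.

\subsection{Counterexamples}

We first show that the assumption on normal geodesics is needed in every rank. The projection ${\rm Spin}(j+1)\to S^j$ is a Riemannian submersion, and the preimage $L$ of any taut submanifold $L'\subset S^j$ is taut \cite{Te-Th2}. All normal geodesics of $L$ are closed. Suppose that the stabilizer of $L'$ in $SO(j+1)$ is finite, as it is for a generic M\"obius image of many isoparametric hypersurfaces. Then the stabilizer of $L$ in ${\rm Spin}(j+1)\times{\rm Spin}(j+1)$ has identity component $\{e\}\times{\rm Spin}(j)$, which is not a symmetric subgroup. For arbitrary $j\ge4$, the preimage of a point has as its group $H$ a symmetric subgroup with $\dim\fb=1$, so the conclusion of Theorem \ref{main} fails there too.

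Irreducibility is needed as well. Let $L_1\subset S^{j_1}$ and $L_2\subset S^{j_2}$ be inhomogeneous isoparametric hypersurfaces, with $j_1\ne j_2$. The product $L_1\times L_2$ is taut in $S^{j_1}\times S^{j_2}$, and its generic normal geodesic is dense in a $2$-torus. A Hermann action on this space is a product of actions of cohomogeneity at most one on the factors. If it preserved $L_1\times L_2$, both hypersurfaces would be homogeneous.

\begin{thebibliography}{Ce-Ch-Je}

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem[Bo-Sa]{Bo-Sa} R. Bott and H. Samelson, {\it Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. {\bf 80} (1958), 964--1029.

\bibitem[Ce-Ch-Je]{Ce-Ch-Je} T. Cecil, Q.-S. Chi, and G. Jensen, {\it On Kuiper's question whether taut submanifolds are algebraic}, Pacific J. Math. {\bf 234} (2008), 229--247.

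\bibitem[Ch]{Ch} U. Christ, {\it Homogeneity of equifocal submanifolds}, J. Differential Geom. {\bf 62} (2002), 1--15.

\bibitem[Da]{Da} J. Dadok, {\it Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. {\bf 288} (1985), 125--137.

\bibitem[Fe]{Fe} H. Federer, {\it Geometric Measure Theory}, Springer, 1969.

\bibitem[Goe-Th]{Goe-Th} O. Goertsches and G. Thorbergsson, {\it On the geometry of the orbits of Hermann actions}, Geom. Dedicata {\bf 129} (2007), 101--118.

\bibitem[Go]{Go} C. Gorodski, {\it Jacobi fields on normal homogeneous Riemannian manifolds}, arXiv:math/0506071.

\bibitem[Go-He]{Go-He} C. Gorodski and E. Heintze, {\it Homogeneous structures and rigidity of isoparametric submanifolds in Hilbert space}, J. Fixed Point Theory Appl. {\bf 11} (2012), 93--136.

\bibitem[Go-Th1]{Go-Th1} C. Gorodski and G. Thorbergsson, {\it Variationally complete actions on compact symmetric spaces}, J. Differential Geom. {\bf 62} (2002), 39--48.

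\bibitem[Go-Th2]{Go-Th2} C. Gorodski and G. Thorbergsson, {\it The classification of taut irreducible representations}, J. Reine Angew. Math. {\bf 555} (2003), 187--235.

\bibitem[Gr-Ha]{Gr-Ha} K. Grove and S. Halperin, {\it Elliptic isometries, condition (C) and proper maps}, Arch. Math. {\bf 56} (1991), 288--299.

\bibitem[HPTT]{HPTT} E. Heintze, R. Palais, C.-L. Terng, and G. Thorbergsson, {\it Hyperpolar actions on symmetric spaces}, in: Geometry, Topology, and Physics for Raoul Bott, International Press, 1995, 214--245.

\bibitem[He]{He} R. Hermann, {\it Variational completeness for compact symmetric spaces}, Proc. Amer. Math. Soc. {\bf 11} (1960), 544--546.

\bibitem[Je-Ma]{Je-Ma} L. C. Jeffrey and A.-L. Mare, {\it Real loci of based loop groups}, Transform. Groups {\bf 15} (2010), 134--153.

\bibitem[Ko]{Ko} A. Kollross, {\it A classification of hyperpolar and cohomogeneity one actions}, Trans. Amer. Math. Soc. {\bf 354} (2002), 571--612.

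\bibitem[Ma]{Ma} T. Matsuki, {\it Double coset decompositions of reductive Lie groups arising from two involutions}, J. Algebra {\bf 197} (1997), 49--91.

\bibitem[Pa-Te]{Pa-Te} R. Palais and C.-L. Terng, {\it Critical Point Theory and Submanifold Geometry}, Lecture Notes in Math. 1353, Springer, 1988.

\bibitem[Te-Th1]{Te-Th1} C.-L. Terng and G. Thorbergsson, {\it Submanifold geometry in symmetric spaces}, J. Differential Geom. {\bf 42} (1995), 665--718.

\bibitem[Te-Th2]{Te-Th2} C.-L. Terng and G. Thorbergsson, {\it Taut immersions into complete Riemannian manifolds}, in: Tight and Taut Submanifolds, MSRI Publ. 32, Cambridge Univ. Press, 1997, 181--228.

\bibitem[Wa]{Wa} F. Warner, {\it The conjugate locus of a Riemannian manifold}, Amer. J. Math. {\bf 87} (1965), 575--604.

\bibitem[Wi1]{Wi1} S. Wiesendorf, {\it Taut submanifolds and foliations}, J. Differential Geom. {\bf 96} (2014), 457--505.

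\bibitem[Wi2]{Wi2} S. Wiesendorf, {\it Analyticity and tautness of smooth Dupin submanifolds}, arXiv:2610.04679.

\bibitem[Wi3]{Wi3} S. Wiesendorf, {\it The first critical manifold and midpoint rigidity on pointwise taut Lie groups}, arXiv:2612.33375.

\bibitem[Wil]{Wil} B. Wilking, {\it A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. {\bf 17} (2007), 1297--1320.

\end{thebibliography}

\end{document}
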